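# Stability of the spectral propinquity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latrémolière proved that two metric spectral triples are at spectral propinquity zero exactly when they are unitarily equivalent. We prove that they are close exactly when they are approximately unitarily equivalent, with explicit estimates in both directions. We deduce that the topology does not depend on the Leibniz conditions imposed on tunnels, and we obtain a sharp eigenvalue estimate and a Gromov compactness theorem. We also show that the space of metric spectral triples is separable, but that no complete metric induces its topology.

## 1. Introduction

For a permissible triple $\mathbf F=(F,F_{\rm inner},F_{\rm mod})$ of Leibniz bounds, let $\Lambda_{\mathbf F}$ be the spectral propinquity of [1]. Write $\Lambda$ when the bounds are the exact Leibniz inequalities. Then $\Lambda_{\mathbf F}\le\Lambda$.

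### Previous results

The main theorem of [1] says that $\Lambda_{\mathbf F}$ is a metric up to unitary equivalence. The strongest related results known to me are the following.

* **Necessary conditions for convergence.** Convergence implies convergence of spectra and of the bounded continuous functional calculus [2]. It also implies convergence of eigenvalues with multiplicity [3]. These statements give no rate.
* **Sufficient conditions.** These are known for inductive sequences [4], for collapse [5], for families over a fixed algebra [3], and under a finite-mode hypothesis [6]. The convergence of fuzzy tori [7] uses a relaxed Leibniz inequality.
* **Compactness.** For the propinquity of quantum metric spaces, [8] proves a compactness theorem within the closure of the finite-dimensional spaces. Rieffel [10] and Li [11] proved general compactness theorems for their own distances.
* **Completeness.** The metrical propinquity is complete [9]. That paper proposes using completeness to construct spectral triples from Cauchy sequences.

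### New results

Let $T=(A,H,D)$ be a metric spectral triple, and put $L(a)=\|[D,a]\|$. Set
$$\mathcal B(T)=\{a=a^*\in A:\ \|a\|+L(a)\le1\}.$$
Let $r(T)$ be the maximum of $1$ and the diameter of the state space. Let $N_T(\lambda)$ be the number of eigenvalues of $D$ in $[-\lambda,\lambda]$, counted with multiplicity.

A relation between two sets is *full* if it projects onto both. A *$\delta$-isomorphism* is a full relation $\mathcal R\subset\mathcal B(T_1)\times\mathcal B(T_2)$ containing $(1,1)$ such that
$$\Big|\,\big\|\operatorname{Re}\textstyle\sum_k c_ka_ka_k'\big\|-\big\|\operatorname{Re}\sum_k c_kb_kb_k'\big\|\,\Big|\le\delta\sum_k|c_k| \tag{1}$$
for all finite families $(a_k,b_k),(a_k',b_k')\in\mathcal R$ and $c_k\in\mathbb C$.

Let $\mathrm u(T_1,T_2)$ be the infimum of those $\delta$ for which there are a $\delta$-isomorphism $\mathcal R$ and a unitary $U:H_1\oplus\ell^2\to H_2\oplus\ell^2$ with
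$$\big\|U\big(a(D_1+i)^{-1}\oplus0\big)U^*-\big(b(D_2+i)^{-1}\oplus0\big)\big\|\le\delta\qquad((a,b)\in\mathcal R). \tag{2}$$
This definition involves no tunnels and no Leibniz condition. For $a=b=1$, condition (2) is generalized norm resolvent closeness, in the spirit of Weidmann and Post [12]. The idea of comparing products on Lipschitz balls goes back to Li [11].

**Theorem A (stability).** There is a constant $C=C(\mathbf F)$ such that, for all metric spectral triples $T_1,T_2$:

(a) $\Lambda_{\mathbf F}(T_1,T_2)\le 134\,r(T_1)^{2/3}\,\mathrm u(T_1,T_2)^{1/3}$.

(b) For every $\lambda\ge1$,
$$\Lambda_{\mathbf F}(T_1,T_2)\le\frac1{C\lambda^2\log(2+N_{T_1}(\lambda))}\quad\Longrightarrow\quad \mathrm u(T_1,T_2)\le\frac C\lambda .$$

(c) $\Lambda(T_1,T_2)\le C\,r(T_1)^{2/3}\,\Lambda_{\mathbf F}(T_1,T_2)^{1/3}$.

In particular, $\Lambda_{\mathbf F}(T,T_k)\to0$ if and only if $\mathrm u(T,T_k)\to0$, and the topology does not depend on $\mathbf F$.

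The case of distance zero recovers the coincidence theorem of [1] (see Remark 2). If $N_{T_1}$ grows polynomially, (b) gives $\mathrm u=O\big(\sqrt{\Lambda_{\mathbf F}\log(2/\Lambda_{\mathbf F})}\big)$. By (c), convergence proved with relaxed Leibniz bounds, as in [7], holds with the exact ones.

**Theorem B (eigenvalues).** There is $C=C(\mathbf F)$ with the following property. Suppose that $\Lambda_{\mathbf F}(T_1,T_2)<\varepsilon$, that $\mu$ is an eigenvalue of $D_1$ of multiplicity $m$, and that $C\varepsilon(1+|\mu|)^2\le1$. Then $D_2$ has at least $m$ eigenvalues, with multiplicity, within $C\varepsilon^2(1+|\mu|)^2$ of $\mu$.

**Theorem C (compactness).** A family of metric spectral triples is totally bounded for $\Lambda_{\mathbf F}$ if and only if

1. its state spaces form a totally bounded family for the Gromov–Hausdorff distance, and
2. $\sup_TN_T(\lambda)<\infty$ for every $\lambda$.

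The same criterion holds for the *dominated triples* of §2, which form a complete separable metric space.

**Theorem D (no complete metric).** The space of equivalence classes of metric spectral triples is separable, but it is not a Borel subset of its completion. In particular, no complete metric induces its topology.

Section 6 shows that the error and the range of $\mu$ in Theorem B are optimal up to constants, and that the power $\lambda^2$ in A(b) is optimal. It also shows that the exponent in A(a) cannot exceed $1/2$. I do not know whether $1/3$ is optimal there, or whether the logarithm in A(b) is needed.

## 2. Preliminaries

Inner products are linear in the second variable. For self-adjoint $x$, put $\operatorname{top}(x)=\max\operatorname{sp}(x)$ and
$$\|x\|_\circ=\min_{s\in\mathbb R}\|x-s\|=\tfrac12\big(\operatorname{top}(x)+\operatorname{top}(-x)\big).$$
Call $x$ *centered* if $\|x\|=\|x\|_\circ$. Every self-adjoint $x$ can be written
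$$x=s+x_0,\qquad s\in\mathbb R,\quad x_0\text{ centered},\quad \|x\|=|s|+\|x_0\|. \tag{3}$$

We use Rieffel's criterion [13, Theorem 1.9]. A densely defined seminorm $L$ with kernel $\mathbb R1$ metrizes the weak\* topology on states if and only if $\|\cdot\|_\circ\le rL$ for some $r$ and $\{\|a\|\le1,\ L(a)\le1\}$ is totally bounded.

An *$F$-Leibniz quantum compact metric space* has such a seminorm, which is lower semicontinuous and satisfies
$$L(\operatorname{Re}ab),\ L(\operatorname{Im}ab)\le F(\|a\|,\|b\|,L(a),L(b)).$$
The exact Leibniz bounds are
$$F(x,y,l_x,l_y)=xl_y+yl_x,\qquad F_{\rm inner}(x,y)=2xy,\qquad F_{\rm mod}(x,y,z)=(x+y)z.$$
Permissible functions are nondecreasing functions that dominate these.

### Dominated triples

A *dominated triple* $T=(A,L,H,D)$ consists of:

* a Leibniz quantum compact metric space $(A,L)$;
* a unital representation of $A$ on $H$, possibly unfaithful, with $H=0$ allowed;
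* a self-adjoint $D$ with compact resolvent, such that each $a\in\operatorname{dom}L$ preserves $\operatorname{dom}D$ and $\|[D,a]\|\le L(a)$.

An *equivalence* is an $L$-preserving \*-isomorphism together with a unitary intertwining the representations and the operators $D$. We prove Theorems A–C for dominated triples, with $\mathcal B(T)$ and $r(T)$ defined using $L$.

Put $n(\xi)=\|\xi\|+\|D\xi\|$ and $\mathcal V(T)=\{\xi:n(\xi)\le1\}$. This set is compact and invariant under $e^{itD}$. Also $n(a\xi)\le(\|a\|+L(a))n(\xi)$.

For two triples $T_1,T_2$ we write $\mathcal B_j,\mathcal V_j,n_j,N_j$, and $R_j=(D_j+i)^{-1}$.

### The spectral propinquity

An *$\mathbf F$-tunnel* from $T_1$ to $T_2$ consists of the following [1].

* Two $F$-Leibniz quantum compact metric spaces $(\mathfrak D,L)$ and $(\mathfrak E,L_{\mathfrak E})$.
* \*-epimorphisms $\pi_j:\mathfrak D\to A_j$ for which $L_j$ is the quotient of $L$, and characters $\theta_j$ of $\mathfrak E$.
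* A $\mathfrak D$-$\mathfrak E$ C\*-correspondence $\mathscr P$ with a densely defined norm $\mathsf{TN}\ge\|\cdot\|$ whose unit ball is compact, such that
$$\mathsf{TN}(x\omega)\le F_{\rm mod}(\|x\|,L(x),\mathsf{TN}(\omega)),$$
$$L_{\mathfrak E}(\operatorname{Re}\langle\omega,\omega'\rangle),\ L_{\mathfrak E}(\operatorname{Im}\langle\omega,\omega'\rangle)\le F_{\rm inner}(\mathsf{TN}(\omega),\mathsf{TN}(\omega')).$$
* Linear surjections $\Pi_j:\mathscr P\to H_j$ that respect the actions and inner products through $\pi_j,\theta_j$, and for which $n_j$ is the quotient of $\mathsf{TN}$.

The *extent* is the largest Hausdorff distance, for the Monge–Kantorovich metrics, from $\pi_j^*S(A_j)$ to $S(\mathfrak D)$ or from $\{\theta_j\}$ to $S(\mathfrak E)$. Call the tunnel *$\varepsilon$-admissible* if its extent is at most $\varepsilon$ and, for $\{j,k\}=\{1,2\}$,
$$\sup_{\xi\in\mathcal V_j}\ \inf_{\eta\in\mathcal V_k}\ \sup_{\substack{0\le t\le1/\varepsilon\\ \mathsf{TN}(\omega)\le1}}\big|\langle\xi,e^{itD_j}\Pi_j\omega\rangle-\langle\eta,e^{i\varsigma_j(t)D_k}\Pi_k\omega\rangle\big|\le\varepsilon. \tag{4}$$
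Here $(\varsigma_1,\varsigma_2)$ is some $1/\varepsilon$-local $\varepsilon$-almost isometry of $[0,\infty)$. We use only that the identity maps are allowed, that $\varsigma_j(0)=0$, and that $|\varsigma_j(t)-t|\le\varepsilon$ for $t\le1/\varepsilon$. Our proofs therefore also cover the formulation in [2, 3], where $\varsigma_j$ is the identity.

The number $\Lambda_{\mathbf F}(T_1,T_2)$ is the minimum of $\sqrt2/2$ and the infimum of those $\varepsilon$ for which an $\varepsilon$-admissible tunnel exists. It is a pseudometric on dominated triples by [1, §3].

### Matchings

We let $A_1\oplus A_2$ act diagonally on $H_1\oplus H_2$, and we put
$$\|\omega\|=\max_j\|\omega_j\|,\qquad n(\omega)=\max_jn_j(\omega_j),\qquad \Phi_t=e^{itD_1}\oplus e^{itD_2},$$
$$[\omega,\omega']=\langle\omega_1,\omega_1'\rangle-\langle\omega_2,\omega_2'\rangle.$$
For a full relation $\mathcal S\subset\mathcal V_1\times\mathcal V_2$, define the seminorm
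$$W(\omega)=\sup_{\zeta\in\mathcal S}|[\zeta,\omega]|\le2\|\omega\|.$$
A *$\delta$-matching* is a pair $(\mathcal R,\mathcal S)$, with $\mathcal R$ a $\delta$-isomorphism, such that
$$W(p\,\Phi_t\zeta)\le\delta\qquad(p\in\mathcal R,\ \zeta\in\mathcal S,\ |t|\le1). \tag{5}$$
Let $\mathrm d(T_1,T_2)$ be the infimum of such $\delta$. Clearly $\mathrm d\le 2$ and $\mathrm u\le2$. By sesquilinearity, we may and do replace $\mathcal S$ by its closed absolutely convex hull.

**Lemma 1.** For a $\delta$-matching,
$$|[\omega,\omega']|\le n(\omega)W(\omega')+n(\omega')W(\omega)+\delta\, n(\omega)n(\omega'). \tag{6}$$
If $W(\Phi_t\zeta)\le\delta$ for all $\zeta\in\mathcal S$ and $|t|\le\tau$, then
$$W(\Phi_t\omega)\le W(\omega)+2\delta(1+|t|/\tau)\,n(\omega)\qquad(t\in\mathbb R). \tag{7}$$

*Proof.* Normalize so that $n(\omega)=n(\omega')=1$. Choose $\zeta,\zeta'\in\mathcal S$ with $\zeta_1=\omega_1$ and $\zeta'_2=\omega_2'$. Then $[\omega-\zeta,\omega'-\zeta']=0$, and expanding gives (6).

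For $\zeta\in\mathcal S$ and $|t|\le\tau$, (6) gives
$$|[\zeta,\Phi_t\omega]|=|[\Phi_{-t}\zeta,\omega]|\le W(\omega)+2\delta n(\omega).$$
Since $\Phi_t$ preserves $n$, iteration gives (7). ∎

**Remark 2.** If $\mathrm d(T_1,T_2)=0$, then $T_1$ and $T_2$ are equivalent.

Indeed, a Hausdorff limit of closed matchings is a $0$-matching. By (1), its relation $\mathcal R$ extends to a real-linear isometry carrying $\mathcal B_1$ onto $\mathcal B_2$, which therefore preserves $L$. For $a,a'\in\mathcal B_1$ and $c\in\{1,-i\}$, the element $a''=\operatorname{Re}(caa')$ lies in $\mathcal B_1$. Applying (1) to $\operatorname{Re}(caa'-a'')$ shows that Jordan and Lie products are preserved, so we obtain a \*-isomorphism. By (5), $\mathcal S$ extends to a unitary intertwining the representations and the groups $e^{itD_j}$.

## 3. From tunnels to matchings

**Proposition 3.** There is $K=K(\mathbf F)\ge4$ with the following property. If $\Lambda_{\mathbf F}(T_1,T_2)<\varepsilon\le1/2$, then there is a $K\varepsilon$-matching for which (5) holds for all $|t|\le1/\varepsilon$. Consequently $\mathrm d\le K\Lambda_{\mathbf F}$.

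*Proof.* Take an $\varepsilon'$-admissible tunnel with $\varepsilon'<\varepsilon$.

*Algebras.* The bound on the extent gives
$$\|\pi_jx\|\le\|x\|\le\|\pi_jx\|+\varepsilon L(x)\qquad(x\in\operatorname{dom}L). \tag{8}$$
Put $\mathcal R_0=\{(\pi_1x,\pi_2x):\|x\|+L(x)\le1\}\subset\mathcal B_1\times\mathcal B_2$.

Each $a\in\mathcal B_j$ has a lift $x$ with $L(x)\le L_j(a)+\varepsilon$. By (8), $\|x\|+L(x)\le1+3\varepsilon$. So the set $\mathcal R$ of points of $\mathcal B_1\times\mathcal B_2$ within $3\varepsilon$ of $\mathcal R_0$ is a full relation.

If $x_k,x_k'$ lie in the unit ball of $\|\cdot\|+L$, then
$$L\big(\operatorname{Re}\textstyle\sum c_kx_kx_k'\big)\le2F(1,1,1,1)\sum|c_k|.$$
By (8), $\mathcal R$ satisfies (1) with $\delta=(2F(1,1,1,1)+12)\varepsilon$.

*Vectors.* Put $\mathcal S=\{(\Pi_1\omega,\Pi_2\omega):\mathsf{TN}(\omega)\le1\}$. It is compact and absolutely convex, and the quotient condition makes it full.

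Let $\kappa=F_{\rm inner}(1,1)$. The characters $\theta_1,\theta_2$ are at distance at most $\varepsilon$. After multiplying $\zeta'$ by a phase to make $[\zeta,\zeta']$ real, the inner Leibniz inequality gives $|[\zeta,\zeta']|\le\kappa\varepsilon$ for $\zeta,\zeta'\in\mathcal S$.

Fix $\zeta\in\mathcal S$, and choose $\eta\in\mathcal V_2$ for $\xi=\zeta_1$ as in (4), with error at most $\varepsilon$. Taking $t=0$ gives
$$|\langle\eta-\zeta_2,v\rangle|\le(1+\kappa)\varepsilon\qquad(v\in\mathcal V_2).$$
In (4), replacing $\varsigma_1(t)$ by $t$ costs at most $\varepsilon$. Replacing $\eta$ by $\zeta_2$ then costs at most $(1+\kappa)\varepsilon$. Hence
$$|[\zeta,\Phi_t\zeta']|\le(3+\kappa)\varepsilon\qquad(\zeta,\zeta'\in\mathcal S,\ 0\le t\le1/\varepsilon).$$
Exchanging $\zeta$ and $\zeta'$ covers negative $t$.

Finally, $p\,\mathcal S\subset F_{\rm mod}(1,1,1)\,\mathcal S$ for $p\in\mathcal R_0$, and $[\zeta,p\Phi_t\zeta']=[p\zeta,\Phi_t\zeta']$. This proves (5) for $p\in\mathcal R$, with $\delta=\big(3+F_{\rm mod}(1,1,1)(3+\kappa)\big)\varepsilon$. ∎

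## 4. From matchings to exactly Leibniz tunnels

A matching gives seminorms that satisfy the Leibniz inequality only up to an error. We remove the error by adding a small multiple of $\|\cdot\|_\circ$. For centered $x,y$ of norm one, the Leibniz inequality allows $\|\operatorname{Re}xy\|_\circ\le2$, while in fact $\|\operatorname{Re}xy\|_\circ\le1$. This slack absorbs the error. As in [1, 10], the tunnel is built on direct sums.

**Proposition 4.** $\Lambda(T_1,T_2)\le64\,r(T_1)^{2/3}\,\mathrm d(T_1,T_2)^{1/3}$.

*Proof.* Fix a $\delta$-matching with $\delta>0$. Let $\mathfrak D=A_1\oplus A_2$ and $L_0(x)=\max_jL_j(x_j)$.

**Step 1: an almost Leibniz seminorm.** Consider the convex symmetric set
$$\mathcal C=\Big\{\operatorname{Re}\sum c_kp_kq_k:\ p_k,q_k\in\mathcal R,\ \sum|c_k|\le1\Big\}+\mathbb R1,$$
which contains $\mathcal R$. We have $\operatorname{top}(y)=\|y+1\|-1$ when $\|y\|\le1$. Therefore (1) gives $|\operatorname{top}(z_1)-\operatorname{top}(z_2)|\le2\delta$ for $z\in\mathcal C$.

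For self-adjoint $x\in\mathfrak D$, put
$$\Delta(x)=\inf\big\{\|x_1-sz_1\|+\|x_2-sz_2\|+2\delta s:\ s>0,\ z\in\mathcal C\big\}.$$
This is a seminorm with $\Delta(1)=0$, $\Delta\le2\|\cdot\|$, and $\Delta\le2\delta$ on $\mathcal C$. Moreover,
$$|\operatorname{top}(x_1)-\operatorname{top}(x_2)|\le\Delta(x),\qquad\text{and hence}\qquad\big|\|x_1\|-\|x_2\|\big|\le\Delta(x). \tag{9}$$

Suppose that $\|x\|+L_0(x)\le\alpha$ and $\|y\|+L_0(y)\le\beta$. Choose $p\in\alpha\mathcal R$ and $q\in\beta\mathcal R$ with $p_1=x_1$ and $q_1=y_1$. By (9) and (1),
$$\|x_2-p_2\|\le\Delta(x)+2\delta\alpha,\qquad\|y_2-q_2\|\le\min\{\Delta(y)+2\delta\beta,\ 2\beta\},\qquad\|p_2\|\le\|x\|+\delta\alpha.$$
We have $xy-pq=\big(0,\ (x_2-p_2)y_2+p_2(y_2-q_2)\big)$. Also $\operatorname{Re}(cpq)\in\alpha\beta\,\mathcal C$ for $|c|=1$. It follows that
$$\Delta(\operatorname{Re}(cxy))\le\Delta(x)\|y\|+\|x\|\Delta(y)+8\delta\alpha\beta. \tag{10}$$

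For $\zeta\in\mathcal S$, write $[\zeta,x\omega]=[p\zeta,\omega]+[\zeta,(x-p)\omega]$. Since $n(p\zeta)\le\alpha$ and $W(p\zeta)\le\alpha\delta$, inequality (6) gives
$$W(x\omega)\le\alpha W(\omega)+\Delta(x)\|\omega\|+4\alpha\delta\,n(\omega). \tag{11}$$

**Step 2: parameters.** Put $r_1=r(T_1)$ and $r=4r_1$. We will prove that $\Lambda\le64(r_1^2\delta)^{1/3}$, so we may assume $\delta\le1/(8r_1)$.

We claim that $\|\cdot\|_\circ\le rL_j$ for $j=1,2$. Only $j=2$ needs proof. Let $b$ be centered with $\|b\|+L_2(b)=1$, and take $(a,b)\in\mathcal R$. Then $\|a\|_\circ(1+1/r_1)\le1$. By (9), $\|b\|\le\|a\|_\circ+2\delta$. Thus
$$L_2(b)\ge\frac1{r_1+1}-2\delta\ge\frac1r,$$
which proves the claim.

Define $\varepsilon$ by $\varepsilon^3=128r^2\delta$. Then $5\varepsilon\le64(r_1^2\delta)^{1/3}$. We may assume $\varepsilon\le1/2$, and it suffices to build a $5\varepsilon$-admissible Leibniz tunnel.

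**Step 3: the algebra of the tunnel.** Put
$$M(x)=\frac{\Delta(x)}\varepsilon+\frac{\|x\|_\circ}{4r},\qquad L=\max\{L_0,M\}.$$
The seminorm $L$ is densely defined and lower semicontinuous, has kernel $\mathbb R1$, and satisfies Rieffel's criterion.

*The Leibniz inequality.* By (3) and homogeneity, it suffices to treat centered $x,y$ of norm one. Let $z$ be $\operatorname{Re}xy$ or $\operatorname{Im}xy$, and put $\rho=L(x)+L(y)$. Certainly $L_0(z)\le\rho$.

If $\rho\ge3/\varepsilon$, then $M(z)\le2/\varepsilon+1/(4r)\le\rho$.

Otherwise, $\alpha=1+L(x)$ and $\beta=1+L(y)$ satisfy $\alpha+\beta\le4/\varepsilon$, so $\alpha\beta\le4/\varepsilon^2$. By (10),
$$M(z)\le\frac{\Delta(x)+\Delta(y)}\varepsilon+\frac{32\delta}{\varepsilon^3}+\frac1{4r}\le\frac{\Delta(x)+\Delta(y)}\varepsilon+\frac2{4r}=M(x)+M(y)\le\rho .$$

*The quotient condition.* Let $a\in A_1$ be centered with $L_1(a)=1$, and put $\alpha=1+\|a\|\le2r$. Choose $(a,b)\in\alpha\mathcal R$. By (1), $L_2(b)\le\alpha-\|b\|\le1+\alpha\delta$.

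With $b'=b/(1+\alpha\delta)$, we have $L_2(b')\le1$ and $\Delta(a,b')\le2\alpha\delta+\alpha^2\delta\le8r^2\delta$. Hence $M(a,b')\le\varepsilon^2/16+1/2\le1$, so $L(a,b')=1$. After adding scalars and rescaling, this shows that $L_1$ is the quotient of $L$. The same argument applies to $L_2$.

*The extent.* If $L(x)\le1$, then (9) gives $\operatorname{top}(x)\le\operatorname{top}(x_j)+\varepsilon$. For a state $\varphi$ of $\mathfrak D$, the minimax theorem gives
$$\inf_{\psi\in S(A_j)}\ \sup_{L(x)\le1}\big(\varphi(x)-\psi(x_j)\big)=\sup_{L(x)\le1}\big(\varphi(x)-\operatorname{top}(x_j)\big)\le\varepsilon .$$

**Step 4: the module of the tunnel.** Take $\mathscr P=H_1\oplus H_2$ over $\mathfrak E=\mathbb C^2$, with the coordinate projections. Put $L_{\mathfrak E}(z,w)=|z-w|/(5\varepsilon)$, so that the extent is $5\varepsilon$. Define
$$M'(\omega)=\frac{W(\omega)}{4\varepsilon}+\frac{\|\omega\|}2,\qquad\mathsf{TN}=\max\{n,M'\}.$$
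The unit ball of $\mathsf{TN}$ is closed in $\mathcal V_1\times\mathcal V_2$, hence compact. It contains $\mathcal S$, because $\delta\le2\varepsilon$. So the quotients of $\mathsf{TN}$ are $n_1$ and $n_2$.

On this ball, (6) gives $|[\omega,\omega']|\le8\varepsilon+\delta\le10\varepsilon$. This is the inner Leibniz inequality.

For the modular Leibniz inequality, (3) reduces us to centered $x$ with $L(x)=1$ and to $\mathsf{TN}(\omega)=1$. Then $\Delta(x)\le\varepsilon$ and $\alpha:=1+\|x\|\le5r$. We know that $n(x\omega)\le\alpha$, and must show that $M'(x\omega)\le\alpha$.

If $\|\omega\|\le\varepsilon$, then $M'(x\omega)\le\big(\frac1{2\varepsilon}+\frac12\big)\varepsilon\|x\|\le\alpha$.

If $\|\omega\|\ge\varepsilon$, then (11) gives
$$M'(x\omega)\le\frac{\alpha W(\omega)}{4\varepsilon}+\frac{\|\omega\|}4+\frac{\alpha\delta}\varepsilon+\frac{(\alpha-1)\|\omega\|}2=\alpha M'(\omega)-\frac{\|\omega\|}4+\frac{\alpha\delta}\varepsilon\le\alpha,$$
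because $5r\delta/\varepsilon\le\varepsilon/4$.

**Step 5: the dynamics.** Let $\mathsf{TN}(\omega)\le1$ and $0\le t\le1/(5\varepsilon)$. By (7) with $\tau=1$,
$$W(\Phi_t\omega)\le4\varepsilon+2\delta(1+t)\le5\varepsilon.$$
Since $\mathcal S$ is full, this gives (4) for $5\varepsilon$, with $\varsigma_j$ the identity. ∎

Propositions 3 and 4 together prove Theorem A(c).

## 5. Matchings and unitaries

In this section, once $H_1\oplus\ell^2$ and $H_2\oplus\ell^2$ have been identified by a unitary, $Q_j$ denotes the projection onto $H_j$. Operators on $H_j$ are extended by zero.

**Proposition 5.** $\mathrm d\le9\,\mathrm u$.

*Proof.* Assume (2). For $\xi\in\mathcal V_1$, put $\tilde\xi=R_2(D_1+i)\xi$. Then $\|a\xi-b\tilde\xi\|\le\delta$ for $(a,b)\in\mathcal R$, and in particular $\|\xi-\tilde\xi\|\le\delta$. Since
$$D_2\tilde\xi=Q_2\big(D_1\xi+i(\xi-\tilde\xi)\big),$$
we have $n_2(\tilde\xi)\le1+2\delta$. So $\xi$ is within $3\delta$ of $\mathcal V_2$. By symmetry, the relation
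$$\mathcal S=\{(\xi,\eta)\in\mathcal V_1\times\mathcal V_2:\|\xi-\eta\|\le3\delta\}$$
is full. For $(\xi,\eta)\in\mathcal S$ and $(a,b)\in\mathcal R$, we have $\|a\xi-b\eta\|\le\delta+\|\tilde\xi-\eta\|\le5\delta$.

For $v\in\mathcal V_1$ and $w\in\mathcal V_2$,
$$|\langle D_1v,w\rangle-\langle v,D_2w\rangle|=|\langle(D_1-i)v,(R_2-R_1)(D_2+i)w\rangle|\le\delta .$$
Differentiating $s\mapsto\langle e^{-isD_1}v,e^{i(t-s)D_2}w\rangle$ therefore gives
$$|\langle e^{-itD_1}v,w\rangle-\langle v,e^{itD_2}w\rangle|\le|t|\delta.$$

Now let $(\xi,\eta),(\xi',\eta')\in\mathcal S$, $(a,b)\in\mathcal R$ and $|t|\le1$. Consecutive terms of
$$\langle e^{-itD_1}a\xi,\xi'\rangle,\quad\langle e^{-itD_1}a\xi,\eta'\rangle,\quad\langle a\xi,e^{itD_2}\eta'\rangle,\quad\langle b\eta,e^{itD_2}\eta'\rangle$$
differ by at most $3\delta$, $\delta$ and $5\delta$. This is (5) with $9\delta$. ∎

Since $64\cdot9^{1/3}<134$, Theorem A(a) follows.

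For the converse we must replace the relation $\mathcal S$ by a linear map. Put $\|\xi\|_\pm=\|(D_j+i)^{\pm1}\xi\|$. We have $\|\xi\|_+\le n_j(\xi)\le\sqrt2\|\xi\|_+$, and hence
$$W(\omega)\le\|\omega_1\|_-+\|\omega_2\|_-,\qquad\|\eta\|_-\le\sqrt2\,W(0,\eta). \tag{12}$$

We use the Bartle–Graves theorem in Michael's form [14, Proposition 7.2]. For every $c>1$, a bounded linear surjection of Banach spaces has a continuous section that commutes with scalars and has norm at most $c$ times the quotient norm.

Apply this with $c=\sqrt2$ to the first projection from the Banach space whose unit ball is $\mathcal S$. We obtain a map $\Omega:\operatorname{dom}D_1\to\operatorname{dom}D_2$, continuous for the graph norms and commuting with complex scalars, such that
$$(\xi,\Omega\xi)\in2\|\xi\|_+\,\mathcal S. \tag{13}$$
There is a similar map $\Omega'$ in the opposite direction.

**Lemma 6.** If there is a $\delta$-matching, $\lambda\ge1$ and $\delta\lambda^2<1/12$, then $N_2(\lambda)\le N_1(6\lambda)$.

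*Proof.* Let $\eta$ be a unit vector in the spectral subspace of $D_2$ for $[-\lambda,\lambda]$. Then $(\Omega'\eta,\eta)\in3\lambda\mathcal S$. Thus $\|\Omega'\eta\|^2\ge1-9\lambda^2\delta>1/4$ and $\|D_1\Omega'\eta\|\le3\lambda$.

It follows that the spectral component of $\Omega'\eta$ in $[-6\lambda,6\lambda]$ is nonzero. This component is an odd continuous function of $\eta$, so the Borsuk–Ulam theorem gives the inequality. ∎

The next lemma is a known type of estimate for quasi-linear maps. Its dyadic argument comes from Enflo, Lindenstrauss and Pisier [15]; compare Kalton [16].

**Lemma 7.** Let $E,E'$ be complex Hilbert spaces of finite dimension at most $N$. Let $\Psi:E\to E'$ be continuous, commute with scalars, and satisfy
$$\|\Psi(x+x')-\Psi x-\Psi x'\|\le\kappa(\|x\|^2+\|x'\|^2)^{1/2}.$$
Then some linear map $V$ satisfies $\|\Psi x-Vx\|\le h\kappa\|x\|$ for all $x$, where $h=\lceil\log_2(2N^2+2)\rceil$.

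*Proof.* We may assume both spaces are nonzero. By the minimax theorem,
$$\min_V\max_{\|x\|=1}\|\Psi x-Vx\|=\max_\mu\int\operatorname{Re}\langle y,\Psi x\rangle\,d\mu,$$
where $\mu$ runs over probability measures on pairs of unit vectors with $\int xy^*\,d\mu=0$. By Carathéodory's theorem we may take $\mu$ to have at most $2^h$ atoms. Absorbing square roots of the weights, we must bound $\sum_{k\le2^h}\langle y_k,\Psi x_k\rangle$, given that
$$\sum\|x_k\|^2=\sum\|y_k\|^2=1,\qquad\sum x_ky_k^*=0.$$

Let $g_k$ be independent standard complex Gaussians. The vectors $X=\sum g_kx_k$ and $Y=\sum g_ky_k$ are jointly Gaussian and uncorrelated, hence independent. So $\mathbb E\langle Y,\Psi X\rangle=0$, and
$$\sum\langle y_k,\Psi x_k\rangle=\mathbb E\langle Y,Z\rangle,\qquad Z=\sum\Psi(g_kx_k)-\Psi X .$$

For a dyadic block of indices $I$ with halves $I',I''$, put $X_I=\sum_{k\in I}g_kx_k$ and $Z_I=\Psi X_{I'}+\Psi X_{I''}-\Psi X_I$. Then $Z=\sum_IZ_I$.

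On each of the $h$ levels, the $Z_I$ are independent and symmetric, and $\mathbb E\|Z_I\|^2\le\kappa^2\sum_{k\in I}\|x_k\|^2$. Each level therefore has $L^2$ norm at most $\kappa$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Proposition 8.** Suppose that $\lambda\ge1$ and that there is a $\delta$-matching with
$$\delta\lambda^2\log(2+N_1(6\lambda))\le1/20.$$
Then $\mathrm u(T_1,T_2)=O(1/\lambda)$, with an absolute constant.

*Proof.* All implied constants are absolute. Let $P_j$ be the spectral projection of $D_j$ for $[-\lambda,\lambda]$. Then
$$\|(1-P_j)\xi\|_-\le\lambda^{-2}\|\xi\|_+,\qquad\|P_j\xi\|_+\le2\lambda^2\|P_j\xi\|_-. \tag{14}$$
By Lemma 6, both projections have rank at most $N_1(6\lambda)$.

**Step 1: a linear map.** By (5) and (13),
$$W\big(0,\ \Omega(\xi+\xi')-\Omega\xi-\Omega\xi'\big)\le4\delta(\|\xi\|_++\|\xi'\|_+).$$
By (12), Lemma 7 applies with $\kappa=8\delta$ to
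$$P_2\Omega:(P_1H_1,\|\cdot\|_+)\to(P_2H_2,\|\cdot\|_-).$$
We obtain a linear $V=P_2VP_1$ with $\|V\xi-P_2\Omega P_1\xi\|_-=O(\lambda^{-2})\|\xi\|_+$.

Put $\hat\xi=(\xi,V\xi)$, and compare it with $(P_1\xi,\Omega P_1\xi)$. Inequalities (12)–(14) give
$$n(\hat\xi)=O(1)\|\xi\|_+,\qquad W(\hat\xi)=O(\lambda^{-2})\|\xi\|_+. \tag{15}$$

**Step 2: a unitary.** By (6) and (15), $|[\hat\xi,\hat\xi']|=O(\lambda^{-2})\|\xi\|_+\|\xi'\|_+$. For $G=VR_1$, this says that $\|G^*G-R_1^*R_1\|=O(\lambda^{-2})$. Positive operators satisfy $\|S^{1/2}-S'^{1/2}\|\le\|S-S'\|^{1/2}$, so
$$\big\||G|-|R_1|\big\|=O(1/\lambda).$$

Take polar decompositions $G=w|G|$ and $R_1=v|R_1|$. Here $v$ is unitary on $H_1$ and $w$ has finite rank. Extend $w$ to a unitary $\tilde w:H_1\oplus\ell^2\to H_2\oplus\ell^2$, and put $U=\tilde w(v^*\oplus1)$. Then $\|UR_1-G\|=O(1/\lambda)$. We identify the two spaces by $U$, so that
$$\|\xi-V\xi\|=O(1/\lambda)\|\xi\|_+.$$

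Suppose $n(\omega)\le1$ and $W(\omega)\le\delta$. By (15), the vector $\omega-\widehat{\omega_1}=(0,\omega_2-V\omega_1)$ has $n=O(1)$ and $W=O(\lambda^{-2})$. Then (6) gives $\|\omega_2-V\omega_1\|^2=O(\lambda^{-2})$, and so $\|\omega_1-\omega_2\|=O(1/\lambda)$.

By (5), there is therefore $\sigma=O(1/\lambda)$ such that
$$\|ae^{itD_1}\xi-be^{itD_2}\eta\|\le\sigma\qquad\big((a,b)\in\mathcal R,\ (\xi,\eta)\in\mathcal S,\ |t|\le1\big). \tag{16}$$

**Step 3: the resolvents.** Both $R_j$ and $R_j^*$ map the unit ball into $\sqrt2\,\mathcal V_j$. So (16) shows that $(1-Q_2)R_1$ and $R_2(1-Q_1)$ have norm $O(\sigma)$.

Let $J=Q_2|_{H_1}:H_1\to H_2$. By (16) for $|t|\le1$, and by telescoping for larger $|t|$,
$$\|(Je^{itD_1}-e^{itD_2}J)\xi\|\le2\sigma(1+|t|)\qquad(\xi\in\mathcal V_1).$$
The symmetric estimate holds for $J^*=Q_1|_{H_2}$. Hence the strong integral
$$Y=\int_0^\infty e^{-t}\big(J-e^{itD_2}Je^{-itD_1}\big)\,dt$$
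satisfies $\|YR_1\|=O(\sigma)$ and $\|R_2Y\|=O(\sigma)$.

If $D_1\xi=\nu\xi$ and $D_2\eta=\mu\eta$, then
$$\langle\eta,Y\xi\rangle=\frac{\mu-\nu}{\mu-\nu+i}\langle\eta,J\xi\rangle.$$
Checking on eigenvectors, we obtain
$$JR_1-R_2J=YR_1-R_2Y+iR_2YR_1.$$
Consequently
$$R_1-R_2=(1-Q_2)R_1+(JR_1-R_2J)Q_1-R_2(1-Q_1)$$
has norm $O(\sigma)$.

Finally, let $z$ be a unit vector, put $\xi=R_1z/\sqrt2$, and choose $(\xi,\eta)\in\mathcal S$. For $(a,b)\in\mathcal R$,
$$\|aR_1z-bR_2z\|\le\sqrt2\|a\xi-b\eta\|+\sqrt2\|\eta-\xi\|+\|R_1-R_2\|=O(\sigma).$$
This is (2). Since also $\delta=O(1/\lambda)$, the proof is complete. ∎

Theorem A(b) now follows. For $\lambda\ge6$, use Proposition 3 and apply Proposition 8 at $\lambda/6$. For $\lambda<6$, use $\mathrm u\le2$.

## 6. Eigenvalues and sharpness

*Proof of Theorem B.* We take $C\ge2$, so $\varepsilon\le1/2$. Put $l=1+|\mu|$ and $h=C\varepsilon^2l^2$. Use the matching from Proposition 3, for which (7) holds with $\delta=K\varepsilon$ and $\tau=1/\varepsilon$.

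Fix $f\in C_c^\infty(-1,1)$ with $f(0)=1$, and write $f(x)=\int g(s)e^{isx}\,ds$. For a unit vector $\xi$ with $D_1\xi=\mu\xi$, put $\omega=(\xi,\Omega\xi)\in2l\mathcal S$. Then
$$\omega':=\int g(s)e^{-is\mu/h}\,\Phi_{s/h}\,\omega\,ds=\Big(\xi,\ f\Big(\frac{D_2-\mu}h\Big)\Omega\xi\Big).$$
By (7), with $C_1$ depending only on $K$ and $f$,
$$W(\omega')\le C_1l\varepsilon\Big(1+\frac\varepsilon h\Big)\le\frac{2C_1}{Cl}.$$
On the other hand, $W(\xi,0)\ge1/l$, because $\xi/l\in\mathcal V_1$. If $C>2C_1$, the second component of $\omega'$ is therefore nonzero.

This component is odd and continuous in $\xi$, and lies in the spectral subspace of $D_2$ for $(\mu-h,\mu+h)$. By the Borsuk–Ulam theorem, that subspace has dimension at least $m$. ∎

**Sharpness.** Let $T^\mu=(\mathbb C,\mathbb C,\mu)$. For $0\le\mu\le\nu$, put $l=1+\mu$ and $l'=1+\nu$. Then $\Lambda(T^\mu,T^\nu)\le\varepsilon$ whenever
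$$s:=\sup_{0\le t\le1/\varepsilon}\big|l^{-2}e^{it\mu}-l'^{-2}e^{it\nu}\big|<\varepsilon.$$
To see this, take $\mathfrak D=\mathbb C$, $\mathscr P=\mathfrak E=\mathbb C^2$, $L_{\mathfrak E}(z,w)=|z-w|/\varepsilon$, and
$$\mathsf{TN}(\omega)=\max\big\{|l\omega_1|,\ |l'\omega_2|,\ |l\omega_1-l'\omega_2|/\gamma\big\},\qquad\gamma=(\varepsilon-s)/2.$$
On the unit ball, $|[\omega,\Phi_t\omega']|\le s+2\gamma=\varepsilon$ for $0\le t\le1/\varepsilon$. So this is an $\varepsilon$-admissible Leibniz tunnel. There are three consequences.

* Since $s\le(1/\varepsilon+2)(\nu-\mu)/l^2$, we may take $\nu=\mu+\varepsilon^2l^2/4$ for $\varepsilon\le1$. Thus the error in Theorem B is optimal.
* For every $\nu\ge\mu$, we have $\Lambda(T^\mu,T^\nu)\le3/l^2$, whereas $\mathrm u(T^\mu,T^\nu)\ge|\mu+i|^{-1}-|\nu+i|^{-1}$. Letting $\nu\to\infty$ shows that the range of $\mu$ in Theorem B and the power $\lambda^2$ in A(b) are optimal.
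* We have $\mathrm u(T^0,T^\nu)\le\nu$, whereas Theorem B gives $\Lambda_{\mathbf F}(T^0,T^\nu)\ge c\sqrt\nu$ for small $\nu$. So the exponent in A(a) cannot exceed $1/2$.

## 7. Compactness and completeness

By Proposition 3 and Remark 2, $\Lambda_{\mathbf F}$ is a metric on equivalence classes of dominated triples.

A *marking of mesh $\gamma$* of $T$ consists of $\gamma$-dense lists $a_1=1,a_2,\dots,a_q$ in $\mathcal B(T)$ and $\xi_1,\dots,\xi_q$ in $\mathcal V(T)$. Its *profile* is the following finite family of $1$-Lipschitz functions, defined on the $\ell^1$ unit ball of $\mathbb C^{q\times q}$ and on $[-1,1]$ respectively:
$$c\mapsto\Big\|\operatorname{Re}\sum c_{uv}a_ua_v\Big\|,\qquad t\mapsto\langle\xi_u,a_ve^{itD}\xi_w\rangle .$$
Suppose two triples have markings of the same size and of mesh $\gamma$, with profiles uniformly within $\gamma$. Relate two elements when they are within $\gamma$ of marked elements with the same index. This gives
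$$\mathrm d(T_1,T_2)\le7\gamma. \tag{17}$$

### Proof of Theorem C

**Separability.** For fixed $q$, profiles lie in a separable metric space. By (17), there is a countable $\mathrm d$-dense set of dominated triples. By Proposition 4, it is $\Lambda_{\mathbf F}$-dense.

**Necessity.** A tunnel of extent $\varepsilon$ embeds the two state spaces isometrically in $S(\mathfrak D)$, at Hausdorff distance at most $\varepsilon$. This gives condition 1. Proposition 3 and Lemma 6 give condition 2.

**Sufficiency and completeness.** We show that every sequence $(T_k)$ satisfying conditions 1 and 2 has a convergent subsequence. This proves sufficiency. It also proves completeness, since a Cauchy sequence is totally bounded and so satisfies both conditions.

By condition 1, $r=\sup_kr(T_k)$ is finite, and the state spaces have uniformly bounded covering numbers. The set $\mathcal B(T_k)$ embeds isometrically in the $1$-Lipschitz functions from the state space to $[-1,1]$. So the sets $\mathcal B(T_k)$ have uniformly bounded covering numbers at each scale. By condition 2, so do the sets $\mathcal V(T_k)$, since each lies within $1/\lambda$ of the unit ball of a space of dimension $N_{T_k}(\lambda)$.

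Fix a free ultrafilter $\mathcal U$; ultraproducts were used for a similar purpose in [17]. The sets
$$\mathbf B=\prod_{\mathcal U}\mathcal B(T_k)\subset\prod_{\mathcal U}A_k,\qquad\mathbf V=\prod_{\mathcal U}\mathcal V(T_k)\subset\prod_{\mathcal U}H_k$$
are complete and totally bounded, hence compact.

*The limit algebra.* For self-adjoint $a\in\prod_{\mathcal U}A_k$, put $L(a)=\inf\lim_{\mathcal U}L_k(a_k)$, the infimum being over self-adjoint representatives. This seminorm is Leibniz, vanishes at $1$, and satisfies $\|\cdot\|_\circ\le rL$.

The compact set $\mathbf B$ lies between the open and closed unit balls of $\|\cdot\|+L$, so it equals the closed ball. In particular $L$ is lower semicontinuous. The closed complex span $A$ of $\mathbf B$ is a C\*-algebra. By Rieffel's criterion, $(A,L)$ is a Leibniz quantum compact metric space.

*The limit operator.* The closed span $H$ of $\mathbf V$ is invariant under $A$ and under $U_t=(e^{itD_k})_{\mathcal U}$. On $\mathbf V$ we have $\|U_t\xi-\xi\|\le|t|$. By Stone's theorem, $U_t|_H=e^{itD}$ for a self-adjoint $D$.

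We use two standard equivalences, each of which includes the corresponding domain assertion:
$$\|D\xi\|\le s\iff\forall t\ \ \|e^{itD}\xi-\xi\|\le s|t|,$$
$$\|[D,a]\|\le s\iff\forall t\ \ \|[e^{itD},a]\|\le s|t|.$$
They show that $\|[D,a]\|\le L(a)$ and that $\mathbf V\subset\{n\le1\}$.

Conversely, let $\xi=(\xi_k)_{\mathcal U}\in H$ satisfy $n(\xi)\le1$. For $s>0$, put $\xi_k^s=s^{-1}\int_0^se^{itD_k}\xi_k\,dt$. Then
$$\lim_{\mathcal U}n_k(\xi_k^s)\le\|\xi\|+s^{-1}\|U_s\xi-\xi\|\le1,$$
so $(\xi_k^s)_{\mathcal U}\in\mathbf V$. As $s\to0$, these averaging contractions tend to the identity on $\mathbf V$, hence strongly on $H$. Therefore $\xi\in\mathbf V$.

Thus $\{n\le1\}=\mathbf V$ is compact, and $D$ has compact resolvent. So $T=(A,L,H,D)$ is a dominated triple with $\mathcal B(T)=\mathbf B$ and $\mathcal V(T)=\mathbf V$.

*Convergence.* Represent a marking of $T$ of mesh $\gamma$ by sequences in $\mathcal B(T_k)$ and $\mathcal V(T_k)$. For $\mathcal U$-almost all $k$, these form a marking of $T_k$ of mesh $2\gamma$. The profiles converge pointwise along $\mathcal U$, and hence uniformly, being $1$-Lipschitz.

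By (17), $\lim_{\mathcal U}\mathrm d(T,T_k)=0$. By Proposition 4, a subsequence converges to $T$ for $\Lambda_{\mathbf F}$. ∎

For triples with $H=0$, the number $\Lambda_{\mathbf F}$ is the dual propinquity $\Lambda_F^*$ truncated at $\sqrt2/2$. We obtain a compactness theorem that needs no finite-dimensional approximation, in contrast with [8].

**Corollary 9.** On Leibniz quantum compact metric spaces, the topology of $\Lambda_F^*$ is separable and independent of $F$. A family is totally bounded if and only if its state spaces form a totally bounded family for the Gromov–Hausdorff distance.

### Proof of Theorem D

Let $\mathcal M$ be the space of equivalence classes of metric spectral triples. By Theorem C, it is separable, and its completion is its closure $\overline{\mathcal M}$ among dominated triples.

We use sums of two-point triples, as in Christensen and Ivan [18]. For a finite binary word $s$, let $[s]\subset2^{\mathbb N}$ be its cylinder and $I_s=[x_s,y_s]\subset[0,1]$ its dyadic interval. For compact $Z\subset2^{\mathbb N}$, define a dominated triple $T_Z$ with algebra $C[0,1]$, the usual Lipschitz seminorm, and
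$$H_Z=\bigoplus_{[s]\cap Z=\emptyset}\mathbb C^2,\qquad f\mapsto\bigoplus\begin{pmatrix}f(x_s)&0\\0&f(y_s)\end{pmatrix},\qquad D_Z=\bigoplus2^{|s|}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The resolvent is compact, and
$$\|[D_Z,f]\|=\sup_{[s]\cap Z=\emptyset}2^{|s|}|f(x_s)-f(y_s)|\le\operatorname{Lip}(f).$$

*Continuity.* Suppose $Z$ and $Z'$ meet the same cylinders of length $k$. Identifying the common summands with $|s|\le k$, and using the identity relation, gives $\mathrm u(T_Z,T_{Z'})\le2^{-k}$. By Theorem A(a), the map $Z\mapsto T_Z$ is continuous on the hyperspace of compact subsets of $2^{\mathbb N}$.

*If $Z$ is countable, then $T_Z\in\mathcal M$.* Let $f$ be real and continuous with $\|[D_Z,f]\|\le1$. By telescoping over dyadic subintervals, $f$ is $1$-Lipschitz on each $I_s$ with $[s]\cap Z=\emptyset$. Hence $f$ is $1$-Lipschitz near every point outside the countable compact set $Z^*\subset[0,1]$ coded by $Z$.

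This forces $\operatorname{Lip}(f)\le1$. Otherwise, for some sign, some $c>1$ and some $u<v$, the function $g(x)=\pm f(x)-cx$ has $g(u)<g(v)$. Choose $y\in(g(u),g(v))\setminus g(Z^*)$, and let $x$ be the last point of $[u,v]$ with $g(x)=y$. Then $g>y$ on $(x,v]$. But $g$ is strictly decreasing near $x$, a contradiction.

Thus $\|[D_Z,f]\|=\operatorname{Lip}(f)$ for every real continuous $f$. The representation is faithful because $Z^*$ is nowhere dense. So $T_Z$ is a metric spectral triple.

*If $Z$ is uncountable, then $T_Z\notin\mathcal M$.* The set $Z$ carries a nonatomic probability measure. Its image in $[0,1]$ is nonatomic, and gives mass zero to $I_s$ whenever $[s]\cap Z=\emptyset$. The distribution function of this image is continuous and nonconstant, and it commutes with $D_Z$. So $T_Z$ is not equivalent to a metric spectral triple.

*Conclusion.* Finite sets are dense in the hyperspace, so $Z\mapsto T_Z$ is a continuous map into $\overline{\mathcal M}$. The preimage of $\mathcal M$ is the set of countable compact subsets of $2^{\mathbb N}$. By Hurewicz's theorem [19, Theorem 27.5], that set is not Borel. Hence $\mathcal M$ is not Borel in $\overline{\mathcal M}$.

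A completely metrizable subspace of a metric space is a $G_\delta$ set [19, Theorem 3.11]. Therefore $\mathcal M$ is not completely metrizable. ∎

## References

1. F. Latrémolière, *The Gromov–Hausdorff propinquity for metric spectral triples*, Adv. Math. 404 (2022); arXiv:1811.10843.
2. F. Latrémolière, *Continuity of the spectrum of Dirac operators of spectral triples for the spectral propinquity*, arXiv:2112.11000.
3. F. Latrémolière, *Continuity of almost commutative manifolds for the spectral propinquity*, arXiv:2603.19128.
4. C. Farsi, F. Latrémolière, J. Packer, *Convergence of inductive sequences of spectral triples for the spectral propinquity*, arXiv:2301.00274.
5. C. Farsi, F. Latrémolière, *Collapse in noncommutative geometry and spectral continuity*, arXiv:2404.00240.
6. F. Latrémolière, *Metric spectral geometry of $\mathbb Z^d$-crossed products beyond equicontinuity*, arXiv:2610.05952.
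7. F. Latrémolière, *Convergence of spectral triples on fuzzy tori to spectral triples on quantum tori*, arXiv:2102.03729.
8. F. Latrémolière, *A compactness theorem for the dual Gromov–Hausdorff propinquity*, arXiv:1501.06121.
9. F. Latrémolière, *The dual modular Gromov–Hausdorff propinquity and completeness*, arXiv:1811.04534.
10. M. Rieffel, *Gromov–Hausdorff distance for quantum metric spaces*, Mem. Amer. Math. Soc. 168 (2004).
11. H. Li, *C\*-algebraic quantum Gromov–Hausdorff distance*, arXiv:math/0312003.
12. O. Post, *Spectral Analysis on Graph-like Spaces*, Lecture Notes in Math. 2039, Springer, 2012.
13. M. Rieffel, *Metrics on states from actions of compact groups*, Doc. Math. 3 (1998).
14. E. Michael, *Continuous selections I*, Ann. of Math. 63 (1956).
15. P. Enflo, J. Lindenstrauss, G. Pisier, *On the "three space problem"*, Math. Scand. 36 (1975).
16. N. Kalton, *A remark on quasi-isometries*, Proc. Amer. Math. Soc. 131 (2003).
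17. D. Guido, T. Isola, *The problem of completeness for Gromov–Hausdorff metrics on C\*-algebras*, J. Funct. Anal. 233 (2006).
18. E. Christensen, C. Ivan, *Sums of two dimensional spectral triples*, arXiv:math/0601024.
19. A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
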